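\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Stable characters from pruned digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaetz and Ryba proved that the $d$-th moment of the number of occurrences of a
pattern $\sigma\in S_k$, taken over a conjugacy class of $S_n$, is a polynomial
in $n$ and the cycle counts $m_1,\ldots,m_{dk}$, and that its expansion in
irreducible characters stabilizes. We give a short proof of both statements,
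with the same degree bounds and stable range. The moment is a weighted count of
embeddings of small digraphs, and deleting one vertex at a time reduces each
digraph to unions of cycles. This one recursion takes the place of the partition
algebras and the M\"obius inversion used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sigma\in S_k$ and $\pi\in S_n$, and write $[n]=\{1,\ldots,n\}$. An
\emph{occurrence} of the pattern $\sigma$ in $\pi$ is a choice of positions
$i_1<\cdots<i_k$ in $[n]$ whose values $\pi(i_1),\ldots,\pi(i_k)$ are in the same
relative order as $\sigma(1),\ldots,\sigma(k)$. The number of occurrences is
denoted $N_\sigma(\pi)$.

Zeilberger \cite{Z} showed that the moments of $N_\sigma$ over all of $S_n$ are
polynomial in $n$. The mean over a single conjugacy class was found by Hultman
\cite{H} for $k=2$ and by Gill \cite{G} for $k=3$. Gaetz and Ryba \cite{GR} then
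used partition algebras to describe all moments of all patterns on all classes.
Their theorem, restated as Theorem~\ref{thm:main}, is the subject of this note.

Other proofs have since appeared. Gaetz and Pierson \cite[Appendix A]{GP} gave a
combinatorial procedure for computing the polynomials, which also covers products
of different pattern counts; see \cite{CLLSSY} for related results on classes
without short cycles. Hamaker and Rhoades extended the theorem to a large family
of statistics, first through a Murnaghan--Nakayama rule for paths \cite{HR1}, and
later by an elementary argument which they credit to a referee \cite{HR2}. The
latter is the simplest earlier proof that we know and the closest to ours. We
compare the two after stating the theorem.

\subsection{Moments on conjugacy classes}

Let $C_\pi$ be the conjugacy class of $\pi\in S_n$, and let $m_i(\pi)$ be the
number of $i$-cycles of $\pi$. The moments in question are
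\[
M_{\sigma,d}(\pi)=\frac{1}{|C_\pi|}\sum_{\pi'\in C_\pi}N_\sigma(\pi')^d .
\]
We regard $M_{\sigma,d}$, $n$, and the $m_i$ as functions on $\coprod_n S_n$, and
write $M_{\sigma,d,n}$ for the restriction of $M_{\sigma,d}$ to $S_n$.
Polynomials are always graded by $\deg n=1$ and $\deg m_i=i$. The irreducible
character indexed by a partition $\nu$ is $\chi^\nu$. For a possibly empty
partition $\lambda$ and $n\ge|\lambda|+\lambda_1$, we put
$\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$.

\begin{theorem}[Gaetz--Ryba {\cite[Theorem 1.1]{GR}}]\label{thm:main}
Fix a pattern $\sigma\in S_k$ and an integer $d\ge1$.
\begin{enumerate}[label=(\alph*)]
\item\label{part:poly} A single polynomial in $n,m_1,\ldots,m_{dk}$, of degree at
most $dk$, agrees with $M_{\sigma,d}$ on every symmetric group.
\item\label{part:stable} There are polynomials $a^\lambda_{\sigma,d}\in\Q[n]$
with $\deg a^\lambda_{\sigma,d}\le dk-|\lambda|$ such that, whenever $n\ge2dk$,
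\[
M_{\sigma,d,n}=\sum_{|\lambda|\le dk}a^\lambda_{\sigma,d}(n)\,\chi^{\lambda[n]} .
\]
\end{enumerate}
\end{theorem}

\begin{cor}[Zeilberger \cite{Z}]
For $n\ge 2dk$, the average of $N_\sigma^d$ over $S_n$ is polynomial in $n$.
\end{cor}
\begin{proof}
It equals the average of $M_{\sigma,d,n}$, which is the coefficient
$a^{\varnothing}_{\sigma,d}(n)$ of the trivial character.
\end{proof}

Our proof begins by expressing $M_{\sigma,d}$ through the numbers of embeddings
of certain digraphs in $\pi$ (Lemma~\ref{lem:average}). This step is not new.
Sorting tuples of occurrences by how they overlap goes back to \cite{Z}, the
average over relabellings appears in \cite{GR}, and the formulation with packed
digraphs and injections is that of \cite{HR2}.

The main work is to count the embeddings, and this is where we simplify. Hamaker
and Rhoades \cite[Section 3]{HR2} first count maps which need not be injective,
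and then apply M\"obius inversion in the lattice of set partitions. Identifying
two vertices can force further identifications, so each term is evaluated by an
iterated merging procedure, with separate cases for two cycles, a cycle and a
path, and two paths. We instead delete the \emph{last} vertex of a path. That
vertex lies on only one edge, so its collision with another vertex just redirects
that edge. The result is the recursion \eqref{eq:prune}, in which the degree
bound can be checked term by term. No set partitions or merging arguments are
needed.

The recursion also stops at the right place for part~\ref{part:stable}. It leaves
only unions of cycles, whose embedding counts are induced class functions.
Pieri's rule then gives the character expansion directly, without the change of
basis to character polynomials made in \cite{GR}. Part~\ref{part:poly} uses no
outside result.

Section~\ref{sec:embeddings} counts embeddings of digraphs, and
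Section~\ref{sec:proof} applies the count to patterns to prove
Theorem~\ref{thm:main}.

\section{Embeddings of digraphs}\label{sec:embeddings}

A \emph{digraph} $H$ consists of a finite vertex set $V$ and a set of edges
$u\to v$ with $u,v\in V$; loops are allowed. The edge $u\to v$ has \emph{tail}
$u$ and \emph{head} $v$. A vertex is \emph{isolated} if it lies on no edge. We
write $H-v$ for the result of deleting $v$ and the edges containing it.

\begin{defin}
An \emph{embedding} of $H$ in $\pi\in S_n$ is an injection $\phi\colon V\to[n]$
such that $\pi(\phi(u))=\phi(v)$ for every edge $u\to v$. Let $e_H(\pi)$ be the
number of embeddings. The \emph{weight} of $H$ is its number of edges plus its
number of isolated vertices.
\end{defin}

We identify a permutation $\tau\in S_j$ with the digraph on $[j]$ having the
edges $i\to\tau(i)$. It has weight $j$. We allow $j=0$, in which case $e_\tau=1$.

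The functions $e_\tau$ are classical: up to scalars they are the products of
binomial coefficients familiar from the theory of character polynomials
\cite[I.7, Example 14]{M}. To decompose them we use \emph{Pieri's rule}
\cite[I.5 and I.7]{M}. It states that for $\mu\vdash j$ and $n\ge j$, the
character $\Ind_{S_j\times S_{n-j}}^{S_n}(\chi^\mu\times1)$ is the sum of
$\chi^\nu$ over all $\nu\vdash n$ with
$\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$. Write $\lambda\prec\mu$ when
$\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$. These $\nu$ are then exactly
the partitions $\lambda[n]$ with $\lambda\prec\mu$ and $|\lambda|+\mu_1\le n$.

\begin{prop}\label{prop:cycles}
Let $\tau\in S_j$ have $c_i$ cycles of length $i$. Then
\begin{equation}\label{eq:cycles}
e_\tau=\prod_{i=1}^{j} i^{c_i}\,m_i(m_i-1)\cdots(m_i-c_i+1),
\end{equation}
which has degree $\sum_i ic_i=j$. On $S_n$ with $n\ge j$ we also have
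\begin{equation}\label{eq:pieri}
e_\tau=\sum_{\mu\vdash j}\chi^\mu(\tau)
\sum_{\substack{\lambda\prec\mu\\ |\lambda|+\mu_1\le n}}\chi^{\lambda[n]} .
\end{equation}
\end{prop}

\begin{proof}
An embedding sends the $i$-cycles of $\tau$ onto distinct $i$-cycles of $\pi$,
each in one of $i$ rotations. This gives \eqref{eq:cycles}.

Grouping embeddings by their image gives $e_\tau(\pi)=\sum_A e_\tau(\pi|_A)$,
where $A$ runs over the $j$-subsets of $[n]$ with $\pi(A)=A$, and $\pi|_A$ is
relabelled as an element of $S_j$. This is the formula for the induced class
function $\Ind_{S_j\times S_{n-j}}^{S_n}(e_\tau|_{S_j}\times1)$. For
$\rho\in S_j$, column orthogonality of the character table gives
\[
e_\tau(\rho)=\#\{x\in S_j: x\tau x^{-1}=\rho\}
=\sum_{\mu\vdash j}\chi^\mu(\tau)\chi^\mu(\rho).
\]
Now \eqref{eq:pieri} follows from Pieri's rule.
\end{proof}

The next theorem, which reduces every digraph to permutations, is the heart of
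the proof. Its recursion comes from the familiar fact that each row of a
permutation matrix sums to one. Recursions obtained in a similar way from
orthogonality relations are used in Weingarten calculus \cite{CM}.

\begin{theorem}\label{thm:prune}
Let $H$ be a digraph of weight at most $r$. As a function on $\coprod_n S_n$,
$e_H$ is an integer linear combination of the functions $n^a e_\tau$ with
$a\ge 0$, $\tau\in S_j$, and $a+j\le r$.
\end{theorem}

\begin{proof}
We induct on the number $s$ of vertices. If two edges share a head or share a
tail, then $e_H=0$ by injectivity, so assume that no two do. If every vertex is a
tail (as when $s=0$), then $H$ is isomorphic to a permutation and there is
nothing to prove. Otherwise choose a vertex $v$ which is not a tail.

If $v$ is isolated, it may be sent to any unused point, so
\begin{equation}\label{eq:isolated}
e_H=(n-s+1)\,e_{H-v}.
\end{equation}
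(Both sides vanish if $n<s$.) Since $H-v$ has weight at most $r-1$, induction
applies.

If $v$ is not isolated, it lies on exactly one edge $u\to v$, and $u\ne v$. An
embedding $\phi$ of $H-v$ can be extended to $H$ only by setting
$\phi(v)=\pi(\phi(u))$. This fails exactly when $\pi(\phi(u))=\phi(w)$ for some
vertex $w$ of $H-v$, and such a $w$ is unique. Hence
\begin{equation}\label{eq:prune}
e_H=e_{H-v}-\sum_{w\ne v}e_{H_w},
\end{equation}
where $H_w$ is $H-v$ with the edge $u\to w$ added. Compared with $H$, the digraph
$H-v$ has one edge fewer and at most one new isolated vertex, namely $u$. Each
$H_w$ has as many edges as $H$ and no new isolated vertex. So every digraph on
the right has $s-1$ vertices and weight at most $r$, and induction applies again.
\end{proof}

\begin{ex}\label{ex:small}
Let $P$ and $Q$ be the directed paths with one and two edges. Let $L$ be the
disjoint union of $P$ and a loop, and $D$ the disjoint union of two copies of
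$P$. Omitting the terms which vanish, \eqref{eq:isolated} and \eqref{eq:prune}
give
\begin{align*}
e_P&=n-m_1, & e_L&=(n-1)m_1-m_1(m_1-1),\\
e_Q&=e_P-2m_2, & e_D&=(n-2)e_P-e_L-e_Q .
\end{align*}
\end{ex}

\section{Proof of polynomiality and stability}\label{sec:proof}

It remains to write the moments in terms of embeddings. Throughout this section
$\sigma\in S_k$ and $d\ge1$ are fixed.

\begin{defin}
A \emph{copy} of $\sigma$ is a set of edges $u_1\to v_1,\ldots,u_k\to v_k$
between positive integers such that $u_1<\cdots<u_k$ and $v_1,\ldots,v_k$ are in
the same relative order as $\sigma(1),\ldots,\sigma(k)$. For a $d$-tuple $T$ of
copies, let $H(T)$ be the digraph formed by the union of the copies and the
endpoints of their edges, and let $s(T)$ be its number of vertices. Call $T$
\emph{packed} if the vertex set of $H(T)$ is $[s(T)]$.
\end{defin}

The digraph $H(T)$ has at most $dk$ edges and no isolated vertices, so its weight
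is at most $dk$. Since $s(T)\le2dk$, there are only finitely many packed tuples.

\begin{lemma}\label{lem:average}
On every symmetric group,
\[
M_{\sigma,d}=\sum_{T\text{ packed}}\frac{e_{H(T)}}{s(T)!}.
\]
\end{lemma}

\begin{proof}
For $\pi\in S_n$, the number $N_\sigma(\pi)^d$ counts the $d$-tuples of copies of
$\sigma$ contained in the digraph $\pi$. Increasing relabellings carry copies to
copies. So the $d$-tuples of copies with vertices in $[n]$ correspond bijectively
to the pairs $(T,\phi)$ with $T$ packed and $\phi\colon[s(T)]\to[n]$ strictly
increasing. The tuple is contained in $\pi$ exactly when $\phi$ is an embedding
of $H(T)$ in $\pi$. Thus
\[
N_\sigma(\pi)^d=\sum_{T\text{ packed}}
\#\{\text{increasing embeddings of $H(T)$ in $\pi$}\}.
\]
Now replace $\pi$ by $x\pi x^{-1}$ with $x\in S_n$ uniformly random, so that the
left side has expectation $M_{\sigma,d}(\pi)$. The embeddings of $H(T)$ in
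$x\pi x^{-1}$ are the maps $x\circ\phi$, where $\phi$ is an embedding in $\pi$.
Each of these $e_{H(T)}(\pi)$ maps is increasing with probability $1/s(T)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:average} and Theorem~\ref{thm:prune}, on every symmetric group
we have
\begin{equation}\label{eq:expansion}
M_{\sigma,d}=\sum_{j=0}^{dk}\ \sum_{\tau\in S_j}b_\tau(n)\,e_\tau ,
\end{equation}
for fixed polynomials $b_\tau\in\Q[n]$ with $\deg b_\tau\le dk-j$. Substituting
\eqref{eq:cycles} proves part~\ref{part:poly}.

For part~\ref{part:stable}, let $n\ge2dk$ and substitute \eqref{eq:pieri}
instead. The relation $\lambda\prec\mu$ implies $|\lambda|\le|\mu|\le dk$, so the
condition $|\lambda|+\mu_1\le n$ always holds. Therefore only characters
$\chi^{\lambda[n]}$ with $|\lambda|\le dk$ appear, and the coefficient of
$\chi^{\lambda[n]}$ is
\begin{equation}\label{eq:coefficient}
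a^\lambda_{\sigma,d}(n)=\sum_{j=|\lambda|}^{dk}\ \sum_{\tau\in S_j}\
\sum_{\substack{\mu\vdash j\\ \lambda\prec\mu}}\chi^\mu(\tau)\,b_\tau(n).
\end{equation}
The values $\chi^\mu(\tau)$ are integers, so this is a polynomial in $\Q[n]$ of
degree at most $dk-|\lambda|$.
\end{proof}

\begin{remark}
The same proof gives a little more. If $\lambda\prec\mu$, then
$|\lambda|+\mu_1\le|\mu|+\lambda_1$. So for $|\lambda|\le dk$, formula
\eqref{eq:coefficient} gives the coefficient of $\chi^{\lambda[n]}$ as soon as
$n\ge dk+\lambda_1$; the range stated in \cite[Theorem 1.3]{GP} is
$n\ge dk+|\lambda|$. Also, the entries of $T$ may be copies of different patterns
$\sigma_i\in S_{k_i}$. This recovers the extension in \cite{GP} to
$N_{\sigma_1}\cdots N_{\sigma_d}$, with $k_1+\cdots+k_d$ in place of $dk$.
\end{remark}

\begin{ex}
Take $\sigma=21$ and $d=1$, so that $N_\sigma$ counts inversions. There are
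thirteen packed copies of $\sigma$. One is a $2$-cycle and, in the notation of
Example~\ref{ex:small}, four have the shape $Q$, two the shape $L$, and six the
shape $D$. Hence
\[
M_{21,1}=\frac{2m_2}{2!}+\frac{4e_Q+2e_L}{3!}+\frac{6e_D}{4!}
=\frac{(n-m_1)(3n+m_1-1)+2m_2}{12},
\]
in agreement with \cite[Table 1]{CLLSSY}.
\end{ex}

\begin{thebibliography}{10}

\bibitem{CLLSSY}
Jesse Campion Loth, Michael Levet, Kevin Liu, Eric Nathan Stucky, Sheila
Sundaram, and Mei Yin.
\newblock Permutation statistics in conjugacy classes of the symmetric group.
\newblock arXiv:2301.00898, 2023.

\bibitem{CM}
Beno\^{\i}t Collins and Sho Matsumoto.
\newblock Weingarten calculus via orthogonality relations: new applications.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 14:631--656, 2017.

\bibitem{GP}
Christian Gaetz and Laura Pierson.
\newblock Positivity of permutation pattern character polynomials.
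\newblock {\em Adv. in Appl. Math.}, 147, 2023. arXiv:2204.10633.

\bibitem{GR}
Christian Gaetz and Christopher Ryba.
\newblock Stable characters from permutation patterns.
\newblock {\em Selecta Math. (N.S.)}, 27, 2021. arXiv:2006.04957.

\bibitem{G}
Jonna Gill.
\newblock {\em The $k$-assignment polytope, phylogenetic trees, and permutation
patterns}.
\newblock Ph.D. thesis, Link\"oping University, 2013.

\bibitem{HR1}
Zachary Hamaker and Brendon Rhoades.
\newblock Characters of local and regular permutation statistics.
\newblock arXiv:2206.06567, 2022.

\bibitem{HR2}
Zachary Hamaker and Brendon Rhoades.
\newblock Moments of permutation statistics by cycle type.
\newblock arXiv:2503.17556, 2025.

\bibitem{H}
Axel Hultman.
\newblock Permutation statistics of products of random permutations.
\newblock {\em Adv. in Appl. Math.}, 54:1--10, 2014.

\bibitem{M}
I.~G. Macdonald.
\newblock {\em Symmetric functions and {H}all polynomials}.
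\newblock Oxford University Press, second edition, 1995.

\bibitem{Z}
Doron Zeilberger.
\newblock Symbolic moment calculus. {I}. {F}oundations and permutation pattern
statistics.
\newblock {\em Ann. Comb.}, 8(3):369--378, 2004.

\end{thebibliography}

\end{document}
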